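# An Exact Threshold between Bright and Kink Solitary Waves in Inhomogeneous Nonlocal Media

Claude

*Autonomous unpublished manuscript*

**Abstract.** A periodic refractive index pins a Solitary Wave (SW), while an asymmetric nonlocal response pushes it sideways. Melnikov's method predicts the outcome when both effects are weak. We prove a threshold law that needs no small parameter. For a lattice of any shape and depth, and any propagation constant in the semi-infinite gap, one number $\gamma_*$ divides the range of nonlocality in which the medium remains focusing. Below it there are infinitely many Bright SW. Above it there are none, and the whole unstable manifold of the origin consists of Kink SW. For a sinusoidal lattice whose amplitude is at most a quarter of the propagation constant, the law holds for every strength of the nonlocality. We also give explicit conditions for kinks. The Melnikov value is the weak-lattice limit of $\gamma_*$, but at finite depth it can be too small by an arbitrarily large factor.

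## I. INTRODUCTION

A Solitary Wave of the homogeneous Nonlinear Schrödinger Equation (NLSE) can be centered anywhere. A periodic modulation of the refractive index removes this freedom and pins the wave. For a local Kerr response, variational methods provide a pinned wave at every lattice depth [1,2].

An asymmetric nonlocal response, such as carrier diffusion in a photorefractive crystal, bends the beam and destroys the variational structure. Its competition with a lattice was studied numerically in [3], and in [4], where gap solitons of a defocusing medium were seen to disappear at strong nonlocality. The closest analytical work is that of Dragonas and Kominis [5]. For the lattice $-A\sin kx$, propagation constant $\beta$ and nonlocality parameter $\gamma$, they used Melnikov's method [6] to obtain the condition

$$
\gamma<\gamma_M=\frac{15\pi Ak^2}{32\,\beta^{5/2}\sinh\big(\pi k/2\sqrt\beta\big)}\tag{1}
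$$

for Bright SW, and they found Kink SW numerically when it fails. Condition (1) is of first order in $A$ and $\gamma$. Rigorous refinements of Melnikov theory, such as [7], also need a small parameter. At finite depth these methods do not even show that a threshold exists, because invariant manifolds that have separated might meet again as $\gamma$ grows.

In the present work we prove that there is an exact threshold (Theorem 1), give closed-form conditions for kinks (Theorem 2), and determine how the threshold relates to (1) (Theorem 3). The main step is a change of variables that puts two media with different $\gamma$ in the same form, so that a wave of one becomes a barrier for the other.

Two classical ideas lie behind this step. Passing to the logarithmic derivative of the profile underlies the correspondence between Painlevé II and XXXIV [8]. Adding a multiple of the intensity to it is the gauge transformation that linearizes the Eckhaus equation [9]. The barriers are then used in a shooting argument of Ważewski type [10]. To our knowledge the comparison between different values of $\gamma$ is new.

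## II. INHOMOGENEOUS NONLOCAL NLSE AND A COMPARISON METHOD

We consider the model of [5],

$$
iu_z+u_{xx}+\eta(x)u+2|u|^2u+2\gamma(|u|^2)_x\,u=0,\tag{2}
$$

with an arbitrary continuous $T$-periodic lattice $\eta$. Stationary waves $u=\psi(x)e^{i\beta z}$ with real $\psi$ satisfy

$$
\psi''+4\gamma\psi^2\psi'-q(x)\psi+2\psi^3=0,\qquad q=\beta-\eta.\tag{3}
$$

The reflection $x\to-x$ reverses the sign of $\gamma$, so we take $\gamma\ge0$. We write $\rho=\psi^2$, $q_1=\min q$ and $q_2=\max q$. A *Bright SW* is a nonzero solution of (3) that tends to zero at both ends.

Throughout, $\beta$ lies in the semi-infinite gap, that is, $\beta>\beta_0=\max\operatorname{spec}(\partial_x^2+\eta)$. By Floquet theory, $p''=qp$ has positive solutions $p_\pm$, equal to $e^{\pm\mu x}$ times periodic functions, with $\mu>0$. The functions $w_\pm=p_\pm'/p_\pm$ are periodic solutions of $w'=q-w^2$, and $w_-<w_+$. Set

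$$
M=\max w_+,\qquad \gamma_F=\frac1{2M}\ \ge\ \frac1{2\sqrt{q_2}}.\tag{4}
$$

The inequality holds because $w_+^2=q$ at a maximum of $w_+$.

We call $\gamma<\gamma_F$ the *focusing range*. The index induced by the wave is $2\rho(1+2\gamma\psi'/\psi)$, and a mirror-symmetric lattice has $\min w_-=-M$. For $\gamma>\gamma_F$ this index would therefore take negative values in the right tail of a Bright SW. The nonlinearity in (2) is the truncation of a convolution, and a nonnegative response function cannot produce such values. Every parameter set studied in [5] lies in the focusing range.

The origin is a saddle of the period map, and we use the following standard consequences [10]. The nonzero solutions that vanish at $-\infty$ are $\pm\psi_t$ with $t>0$. They depend continuously on $t$, and

$$
\psi_t=tp_+\big(1+O(p_+^2)\big),\qquad \psi_t'/\psi_t=w_++O(p_+^2)\qquad(x\to-\infty),\tag{5}
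$$

locally uniformly in $t$. We call $\psi_t$ the *outgoing solution* of amplitude $t$. Solutions that vanish at $+\infty$ are described in the same way by $p_-$. There is also an $\varepsilon>0$ such that a solution bounded by $\varepsilon$ on a half-line decays there, and a solution bounded by $\varepsilon$ on $\mathbb R$ is zero.

We say that the medium is in the **kink regime** if

$$
\psi_t>0\text{ on }\mathbb R\text{ for all }t>0,\qquad\text{and}\qquad \inf_{t>0}\ \liminf_{x\to+\infty}\psi_t(x)>0.
$$

There is then no Bright SW, with any number of humps or nodes. The $\psi_t$ form a continuous family of Kink SW, each joining zero to a background that is bounded away from zero.

**Lemma 1.** *Up to its first zero, $\psi_t^2\le q_2$, and $|\psi_t'|$ is bounded in terms of $\gamma$ and $\max|q|$. If the kink regime fails, then one of the following holds:*

*(a) some $\psi_t$ has a zero;*

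*(b) some positive solution $\psi_\infty$ on $\mathbb R$ tends to zero at $+\infty$ and is a $C^1_{\rm loc}$ limit of positive outgoing solutions.*

*Proof.* The function $E_2=\psi'^2+\rho^2-q_2\rho$ satisfies $E_2'=(q-q_2)\rho'-2\gamma\rho'^2$, so it does not increase while $\rho$ increases. A maximal interval of increase starts at $-\infty$, where $E_2\to0$, or at a critical point with $\psi''\ge0$, where $2\rho\le q$ and $E_2<0$. Hence $E_2\le0$ on such an interval, and $\rho\le q_2$.

Every unit interval then contains a point where $|\psi'|\le\sqrt{q_2}$. Gronwall's inequality, applied to (3) as a linear equation for $\psi'$, bounds $\psi'$.

Suppose that the kink regime fails and all $\psi_t$ are positive. Then there are $t_n$ and $x_n'<x_n$ such that $\psi_{t_n}(x_n')=\varepsilon$, $\psi_{t_n}\le\varepsilon$ on $[x_n',x_n]$, and $\psi_{t_n}(x_n)\to0$. Lattice translations preserve the outgoing family, so we may assume $x_n'\in[-T,0]$. A subsequence converges in $C^1_{\rm loc}$ to a nonzero solution $\psi_\infty\ge0$, which is positive by uniqueness. Therefore $x_n\to\infty$, so $\psi_\infty\le\varepsilon$ on $[0,\infty)$ and $\psi_\infty$ decays. ∎

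To compare two media, fix $0<\gamma<\gamma_1<\gamma_F$ and consider, for $g\ge0$, the family

$$
\psi''+4g\psi^2\psi'-q\psi+2\psi^3+(g-\gamma)(g-\gamma_1)\psi^5=0.\tag{6}
$$

At $g=\gamma$ and $g=\gamma_1$ this is (3) for the two media. At $g=0$ it is conservative. The asymptotics (5) hold for every $g$. For a positive solution put

$$
d=\frac{\gamma+\gamma_1}2,\qquad y=\frac{\psi'}{\psi}+(g+d)\rho.
$$

Substitution gives

$$
y'=q-y^2-\rho(2-4dy)-\big[(g+d)(3d-g)+(g-\gamma)(g-\gamma_1)\big]\rho^2.
$$

The bracket equals $3d^2+\gamma\gamma_1$ for every $g$. Thus (6) becomes

$$
y'=q-y^2-N(\rho,y),\qquad N=\rho\big[2-4dy+(3d^2+\gamma\gamma_1)\rho\big],\tag{7}
$$

$$
\rho'=2\rho\big[y-(g+d)\rho\big].\tag{8}
$$

The parameter $g$ has disappeared from (7), and it enters (8) with a definite sign. Since $d<\gamma_F$, we also have

$$
N>0\quad\text{and}\quad \partial_\rho N\ge2-4dM>0\qquad\text{for }\rho>0,\ y\le M.\tag{9}
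$$

**Lemma 2.** *An outgoing solution of (6) satisfies $y<w_+$ as long as it is positive, and*

$$
w_+-y=t^2c(x)\big(1+o(1)\big)\qquad(x\to-\infty),\tag{10}
$$

*locally uniformly in $t$, where $c(x)\asymp e^{2\mu x}$ does not depend on $g$ or $t$. A positive solution with $y\le M$ that vanishes at $+\infty$ satisfies $y>w_-$, and $y-w_-\asymp e^{-2\mu x}$ as $x\to+\infty$.*

*Proof.* Let $\chi=\exp\int y$. By (7), $\big(p_\pm\chi(w_\pm-y)\big)'=p_\pm\chi N$. In the two respective cases this gives

$$
p_+\chi(w_+-y)=\int_{-\infty}^xp_+\chi N,\qquad p_-\chi(y-w_-)=\int_x^\infty p_-\chi N.
$$

For an outgoing solution, $N>0$ near $-\infty$ by (5), and $N$ stays positive as long as $y\le M$. So $y$ never reaches $w_+$. Inserting (5) gives (10) with $c=p_+^{-2}\int_{-\infty}^x(2-4dw_+)p_+^4$. The second identity gives the remaining claims in the same way. ∎

Let $(\tilde\rho,\tilde y)$ be $C^1$ functions that satisfy (7), with $\tilde\rho>0$ and $\tilde y\le M$. We call $\tilde y$ a *lower barrier* if

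$$
\tilde\rho'<2\tilde\rho\big[\tilde y-(\gamma+d)\tilde\rho\big],\tag{11}
$$

and an *upper barrier* if the opposite strict inequality holds. Positive solutions of (6) with $y\le M$ are lower barriers when $g>\gamma$ and upper barriers when $g<\gamma$.

**Lemma 3.** *A solution of (7)–(8) with $g=\gamma$ and $\rho>0$ that reaches a lower barrier from above, or an upper barrier from below, crosses it transversally. It also crosses $w_-$ transversally downward.*

*Proof.* The function $q$ cancels in $(y-\tilde y)'$, so $y-\tilde y$ is $C^2$. At a tangency, (7) and (9) force $\rho=\tilde\rho$. Differentiating once more gives

$$
(y-\tilde y)''=-\partial_\rho N\,(\rho'-\tilde\rho').
$$

For a lower barrier this is negative, which is impossible if $y>\tilde y$ just before the contact. The upper case is symmetric. Finally, $(y-w_-)'=-N<0$ wherever $y=w_-$. ∎

These lemmas lead to the main result.

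**Theorem 1.** *For every continuous periodic lattice and every $\beta>\beta_0$ there is a number $\gamma_*\in[0,\gamma_F]$ with the following properties.*

*(i) If $0<\gamma<\gamma_*$, equation (3) has a positive Bright SW, and infinitely many Bright SW that are distinct modulo lattice translations.*

*(ii) If $\gamma_*<\gamma<\gamma_F$, the medium is in the kink regime.*

## III. RESULTS AND DISCUSSION

### A. BRIGHT SOLITARY WAVES

We use one known existence result [1,2]. If $q$ is continuous and periodic, $-\partial_x^2+q$ is positive definite and $\nu\ge0$, then the action of

$$
\psi''-q\psi+2\psi^3+\nu\psi^5=0\tag{12}
$$

attains its minimum on the Nehari manifold, at a solution in $H^1(\mathbb R)$. Its modulus is also a minimizer, so this *ground state* may be taken positive.

**Proof of Theorem 1.** Let $\gamma_*$ be the supremum of the values in $[0,\gamma_F)$ at which the kink regime fails. This set contains $0$, by (12) with $\nu=0$. Statement (ii) then holds by definition, and the content of the theorem is (i). Fix $0<\gamma<\gamma_*$, and choose $\gamma_1\in(\gamma,\gamma_F)$ at which the kink regime fails.

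*Step 1: a lower barrier.* Apply Lemma 1 at $\gamma_1$.

In case (a), take an outgoing solution with a zero. Its $y$ tends to $-\infty$ at the first zero, so it meets $w_-$ earlier. Let $\underline y$ equal $y$ up to the first such meeting and $w_-$ afterwards. By Lemma 3, a solution arriving from above crosses $\underline y$ strictly, also at the corner.

In case (b), let $(\rho_n,y_n)$ be the outgoing solutions that converge to $(\rho_\infty,y_\infty)$. We have $y_\infty\le w_+$, and equality is impossible because $(w_+-y_\infty)'=N>0$ at a contact. Take a smooth function $\sigma$ with values in $[0,1]$, equal to $0$ for $x\le0$ and to $1$ for $x\ge1$. Define $\underline y$ and $\underline\rho$ by

$$
\underline y=(1-\sigma)y_n+\sigma y_\infty,\qquad N(\underline\rho,\underline y)=q-\underline y^2-\underline y'.
$$

Since $q$ cancels in differences, $y_n-y_\infty\to0$ in $C^2[0,1]$. The right side of the second equation therefore tends to $N(\rho_\infty,y_\infty)$ in $C^1[0,1]$. By (9), $\underline\rho$ is well defined for large $n$ and tends to $\rho_\infty$ in $C^1[0,1]$. The strict inequality (11) holds for $(\rho_\infty,y_\infty)$, so it persists for large $n$. Outside $[0,1]$ it holds because $\gamma_1>\gamma$. Fix such an $n$.

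In both cases $\underline y<w_+$ everywhere, and $\underline y-w_-=O(e^{-2\mu x})$ at $+\infty$. Near $-\infty$ the barrier comes from an outgoing solution with $g=\gamma_1$, whose amplitude we denote by $\underline t$.

*Step 2: an upper barrier.* At $g=0$, equation (6) is (12) with $\nu=\gamma\gamma_1$. Its ground state gives an upper barrier $\bar y$. By Lemma 2 there are constants $c,C>0$ such that, for all $x$,

$$
w_+-\underline y\ge c\min(1,e^{2\mu x}),\qquad w_+-\bar y\le Ce^{2\mu x},
$$

$$
\underline y-w_-\le Ce^{-2\mu x},\qquad \bar y-w_-\ge c\min(1,e^{-2\mu x}).
$$

Replace $\bar y(x)$ by $\bar y(x-jT)$ for a large integer $j$. The first line gives $\underline y<\bar y$ for $x\le jT/2$, and the second gives it for $x\ge jT/2$. The amplitude $\bar t$ of the translated ground state is smaller than $\underline t$.

*Step 3: shooting.* Let $(\rho_t,y_t)$ be the outgoing solutions for $g=\gamma$. For $\bar t<t<\underline t$, relation (10) gives $\underline y<y_t<\bar y$ near $-\infty$, locally uniformly in $t$. While $y_t$ stays between the barriers, (8) keeps $\rho_t$ positive and bounded. Let $\mathcal L$ and $\mathcal U$ be the sets of $t$ in this interval for which $y_t$ first meets $\underline y$ and $\bar y$, respectively. They are disjoint, and they are open by Lemma 3.

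We show that $\mathcal L$ is nonempty. Take $t=\underline t$, and suppose that $v=y_t-\underline y\ge0$ near $-\infty$. The function $h=\log(\rho_t/\underline\rho)$ tends to zero at $-\infty$. Near $-\infty$ it satisfies

$$
h'=2v+2(\gamma_1+d)\underline\rho-2(\gamma+d)\rho_t>0,
$$

so $\rho_t>\underline\rho$ there. By (7) and (9),

$$
v'+(y_t+\underline y-4d\underline\rho)\,v=N(\underline\rho,y_t)-N(\rho_t,y_t)<0.
$$

The integrating factor is comparable to $e^{2\mu x}$, so integration from $-\infty$ gives $v<0$. This is a contradiction.

Hence $y_{\underline t}<\underline y$ at points arbitrarily far to the left. Choose such a point $x_0$ so far left that $y_t<\bar y$ on $(-\infty,x_0]$ for all $t$ near $\underline t$. By continuity, every $t$ slightly below $\underline t$ lies in $\mathcal L$. The same argument with reversed inequalities shows that every $t$ slightly above $\bar t$ lies in $\mathcal U$.

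By connectedness, some $t_0\in(\bar t,\underline t)$ lies in neither set, and $y_{t_0}$ stays between the barriers on all of $\mathbb R$. Then $\rho'\le2\bar y\rho$, and $\bar y-w_-$ is integrable at $+\infty$. Thus $\rho=O(p_-^2)$, and $\psi_{t_0}$ is a positive Bright SW.

*Step 4: multiplicity.* Choose $t_1\in\mathcal U$ and $t_2\in\mathcal L$. On a section $x=x_0\in T\mathbb Z$ far to the left, the solutions with $t$ between $t_1$ and $t_2$ trace an arc $\mathcal C$ of the local unstable manifold. This arc lies strictly between the barriers, and inside a Hartman–Grobman neighborhood of the period map.

Both types of exit are open conditions on the data at $x_0$. Hence any connected set that lies close enough to $\mathcal C$, and passes close enough to both of its ends, contains the data of a solution that decays at $+\infty$. By oddness of (3), the same is true of $-\mathcal C$.

If $\psi_t$ is a Bright SW for all $t$ near $t_0$, we are done. Otherwise, some iterate of a short arc of the unstable manifold through $\psi_{t_0}$ meets the local stable manifold without being contained in it. In the linearizing coordinates one sees that, for all large $n$, its $n$-th further iterate contains a connected set of the kind just described. This gives Bright SW with arbitrarily long passages near the origin between two excursions. They form infinitely many translation classes. ∎

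The theorem turns information at one parameter value into information on an interval. A single outgoing solution with a zero at some $\gamma_1<\gamma_F$ guarantees Bright SW for all $0<\gamma<\gamma_1$. The absence of Bright SW at one value guarantees the kink regime at all larger values up to $\gamma_F$.

A constant lattice has $\gamma_*=0$. For the lattice of [5], the interval in (i) is never empty. The proof uses the Fourier symmetrization of Lenzmann and Sok [11], in the form given in [12].

**Proposition.** *If $\eta=-A\sin kx$ with $A,k>0$, then $\gamma_*>0$ for every $\beta>\beta_0$.*

*Proof.* Translate the lattice to $A\cos kx$. Ground states at $\gamma=0$ minimize $\int(\psi'^2+q\psi^2)/\|\psi\|_4^2$. Replacing the Fourier transform of $\psi$ by its modulus preserves $\|\psi\|_2$ and $\|\psi'\|_2$, and does not decrease $\|\psi\|_4$ or $\int\psi^2\cos kx$. So there is an even positive ground state $Q=\int F(\xi)e^{i\xi x}d\xi$ with $F\ge0$ continuous, and

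$$
(\xi^2+\beta)F=\tfrac A2\big[F(\xi+k)+F(\xi-k)\big]+2F*F*F.\tag{13}
$$

Since $F(0)>0$, the convolution term forces $F>0$ everywhere.

The operator $L=-\partial_x^2+q-6Q^2$ has exactly one negative eigenvalue, by minimality and because $\langle LQ,Q\rangle<0$. An element of its kernel is therefore a second eigenfunction. By Sturm's theorem it has one zero, and so it is odd.

Write its Fourier transform as $i\theta F$, with $\theta$ real, odd and continuous. Then $\theta F$ satisfies (13) with the last term replaced by $6F*F*(\theta F)$. Multiply that equation by $\theta F$, multiply (13) by $\theta^2F$, subtract, integrate and symmetrize. The result is

$$
A\int F(\xi)F(\xi+k)\big[\theta(\xi+k)-\theta(\xi)\big]^2d\xi+\int_{\xi_1+\dots+\xi_4=0}\ \prod_{j}F(\xi_j)\Big[\sum_j\theta(\xi_j)\Big]^2d\xi_1d\xi_2d\xi_3=0.
$$

The second term makes $\theta$ additive, hence linear, and the first makes it periodic. So $\theta=0$, and the Fredholm operator $L:H^2\to L^2$ is invertible. The implicit function theorem continues $Q$ to a Bright SW for small $\gamma$. ∎

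### B. KINK SOLITARY WAVES

The next conditions are explicit, and they are not restricted to the focusing range.

**Theorem 2.** *The medium is in the kink regime if either*

$$
\gamma\ge\frac1{\sqrt{\beta-\beta_0}},\tag{14}
$$

*or*

$$
q_1>0\quad\text{and}\quad\gamma>\gamma_K=\frac{15}{16}\,\frac{q_2-q_1}{q_2\sqrt{q_1}}.\tag{15}
$$

*Proof.* Assume (14), and let $\zeta=\psi'/\psi+\gamma\rho$ for an outgoing solution. While $\psi>0$,

$$
\zeta'=q-\zeta^2-2\rho+\gamma^2\rho^2\ \ge\ q-\gamma^{-2}-\zeta^2\ \ge\ \beta_0-\eta-\zeta^2.
$$

Let $p_0>0$ be the periodic Bloch wave at the band edge. Then $w_0=p_0'/p_0$ solves $w_0'=\beta_0-\eta-w_0^2$. Integrating $\big(p_0p_\pm(w_\pm-w_0)\big)'=(\beta-\beta_0)p_0p_\pm$ from $\mp\infty$ shows that $w_-<w_0<w_+$.

Since $\zeta-w_+\to0$ at $-\infty$, comparison gives $\zeta\ge w_0$ throughout. This excludes case (a) of Lemma 1, where $\zeta\to-\infty$. The bound passes to limits, so it also excludes case (b), where $\zeta-w_-\to0$ at $+\infty$.

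Now let $q_1>0$, and suppose that the kink regime fails. Lemma 1 gives a positive solution on $(-\infty,x_+)$, with $x_+\le\infty$, that satisfies $\rho\le q_2$ and vanishes at $x_+$. At a critical point $\psi''=(q-2\rho)\psi$, so there are no small local maxima, and $\psi'<0$ near $x_+$. We call the maximal interval ending at $x_+$ on which $\psi'<0$ the *final descent*. At its left end, finite or not, $\psi'\to0$ and $\rho\to R\le q_2$.

Use $\rho\in(0,R)$ as the variable on the final descent, and put $w=\psi'/\psi$. The function $E_1=\psi'^2+\rho^2-q_1\rho$ satisfies

$$
E_1(0)\ge0,\qquad \frac{dE_1}{d\rho}=q-q_1+4\gamma\rho|w|.
$$

Consequently

$$
\Lambda(\rho):=\frac{q_1-w^2}{\rho}=1-\frac{E_1}{\rho^2}\ \le\ 1-4\gamma\int_0^1\tau\,|w(\tau\rho)|\,d\tau.
$$

Let $\Lambda_*=\sup\Lambda$. Then $q_1/R\le\Lambda_*\le1$, and $w(\tau\rho)^2\ge q_1-\tau\rho\Lambda_*$. Choose $\rho_n$ with $\Lambda(\rho_n)\to\Lambda_*$. Since $\rho_n\Lambda(\rho_n)\le q_1$, we have $\limsup\rho_n\Lambda_*\le q_1$. Passing to the limit gives

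$$
\frac{q_1}{q_2}\le\frac{q_1}{R}\le\Lambda_*\le1-4\gamma\sqrt{q_1}\int_0^1\tau\sqrt{1-\tau}\,d\tau=1-\frac{16}{15}\gamma\sqrt{q_1}.\tag{16}
$$

This says that $\gamma\le\gamma_K$. ∎

If $3q_2\le5q_1$, then $\frac{15}{8}(q_2-q_1)<\sqrt{q_1q_2}$, and so $\gamma_K<\gamma_F$ by (4). The ranges of Theorems 1(ii) and 2 then overlap, and the kink regime holds for all $\gamma>\gamma_*$. A sinusoidal lattice has $q_{1,2}=\beta\mp A$, and its mirror image is a translate of itself. We obtain the following.

**Corollary.** *Let $\eta=-A\sin kx$, with $0<A\le\beta/4$ and any $k>0$. There is a number*

$$
0<\gamma_*\le\frac{15A}{8(\beta+A)\sqrt{\beta-A}}
$$

*such that infinitely many Bright SW exist for $0<|\gamma|<\gamma_*$, and none exist for any $|\gamma|>\gamma_*$. In the latter case there is a continuous family of Kink SW.*

Condition (15) also proves the kink regime for the two parameter sets with $A=0.001$ that were examined numerically in [5].

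### C. COMPARISON WITH THE MELNIKOV CONDITION

The threshold can be evaluated when the lattice force $\eta'$ is small, even if the lattice depth is not. For $\eta\in C^1$ and $q>0$, define

$$
m(s)=\frac{15}{32\,q(s)^{3/2}}\int_{\mathbb R}\eta'(s+x)\operatorname{sech}^2\!\big(\sqrt{q(s)}\,x\big)\,dx.
$$

**Theorem 3.** *Fix $0<c_1\le c_2$, and consider $C^1$ periodic lattices with $c_1\le q\le c_2$. If $\kappa=\max|\eta'|$ is small enough, the kink regime holds for all $\gamma>\gamma_*$. Moreover,*

$$
\gamma_*=\max_s m(s)+o(\kappa)\qquad(\kappa\to0).
$$

*Proof.* Take a sequence of lattices with $0<\kappa_n\to0$. We translate and pass to subsequences freely, so $q_n$ tends locally uniformly to a constant $\bar q$. The energy $E=\psi'^2+\rho^2-q\rho$ satisfies

$$
E'=\eta'\rho-2\gamma\rho'^2.\tag{17}
$$

Call $\psi$ *small* where $\rho\le c_1/4$. Where $\psi$ is positive and small, $(\psi'+\frac43\gamma\psi^3)'\ge\frac12c_1\psi$. For bounded $\gamma$ and the solutions of Lemma 1, it follows that

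$$
\int\psi\,dx\le C\quad\text{on every interval where $\psi$ is positive and small.}\tag{18}
$$

A critical point in such an interval is a strict minimum, and $E<0$ there.

Suppose that $\gamma_n\to0$ and that such solutions $\psi_n$ tend to $\sqrt{\bar q}\operatorname{sech}(\sqrt{\bar q}\,x)$ in $C^1_{\rm loc}$. Let $I_n$ be the maximal open interval around the hump on which $\psi_n$ is positive and has only one critical point. These intervals exhaust $\mathbb R$. By (18), and because $\rho'^2\le C\rho$, the restrictions of $\rho_n$ and $\rho_n'$ to $I_n$ converge in $L^1$ and $L^2$, respectively. Integrating (17), the increment of $E$ across $I_n$ is

$$
[E]=\tfrac{32}{15}\,\bar q^{\,5/2}\big(m_n(0)-\gamma_n\big)+o(\kappa_n+\gamma_n).\tag{19}
$$

*Upper bound.* Suppose that the kink regime fails at $\gamma_n\ge0$. By (15), we may assume $\gamma_n\to\bar\gamma<\infty$. Take the solution used in the proof of (15). Its final descent starts at $R\ge c_1$, by (16). Place the point of that descent where $\rho=c_1/4$ at the origin. Since $E\ge0$ at $x_+$, relations (17) and (18) give $E(0)\ge-C\kappa_n$.

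The limit of the $\psi_n$ solves the autonomous equation, is positive and bounded on $(-\infty,0]$, and has $E\ge0$ there. Suppose that $\bar\gamma>0$. By (17) its $\alpha$-limit set consists of equilibria, where $E\le0$. Then $E\equiv0$ and $\rho'\equiv0$ on $(-\infty,0]$, which is impossible because $\rho(0)=c_1/4$. So $\bar\gamma=0$. Conservative orbits with $E>0$ change sign, so the limit is a translate of the sech profile.

Recenter at its maximum. The right end of $I_n$ is $x_+$, where $E\ge0$. The left end is a small minimum or $-\infty$, and $E\le0$ there. Hence $[E]\ge0$, and (19) gives $\gamma_n\le\max m_n+o(\kappa_n)$. Taking $\gamma_n=0$ shows in particular that $\max m_n\ge-o(\kappa_n)$.

*Lower bound.* Fix $\delta>0$, and suppose that the kink regime holds at some $0<\gamma_n\le\max m_n-\delta\kappa_n$. Translate so that $m_n$ is maximal at $0$.

An outgoing solution has $\psi'>0$ until it first reaches $\rho=c_1/4$. The point where it does so depends continuously on $t$, and it moves by a period under a lattice translation. So we can choose $\psi_n$ to reach this level at the same point as $\sqrt{q_n(0)}\operatorname{sech}(\sqrt{q_n(0)}\,x)$. By (18), the limit of the $\psi_n$ vanishes at $-\infty$, so it is the sech profile centered at $0$.

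The left end of $I_n$ is $-\infty$, where $E=0$. By the kink regime and (18), the right end is a small minimum, where $E<0$. Hence $[E]<0$, which contradicts (19).

Thus the kink regime fails for $0<\gamma\le\max m-o(\kappa)$ and holds for all $\gamma\ge\max m+o(\kappa)$. Since $\max m=O(\kappa)$ and $\gamma_F\ge1/(2\sqrt{c_2})$, Theorem 1 covers the values in between. ∎

For the sinusoidal lattice the integral is elementary:

$$
\max_s m=\max_\phi\ \frac{15\pi Ak^2\cos\phi}{32\,q_\phi^{5/2}\sinh\big(\pi k/2\sqrt{q_\phi}\big)},\qquad q_\phi=\beta-A\sin\phi.\tag{20}
$$

As $A\to0$ with $k$ and $\beta$ fixed, we get $\gamma_*/\gamma_M\to1$. Condition (1) is therefore asymptotically necessary as well as sufficient, for Bright SW of every type.

As $k\to0$ with $A<\beta$ fixed, we get instead

$$
\frac{\gamma_*}{\gamma_M}\ \longrightarrow\ \max_\phi\frac{\cos\phi}{\big(1-\frac A\beta\sin\phi\big)^2}\ \ge\ \Big(1-\frac{A^2}{\beta^2}\Big)^{-3/2},\tag{21}
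$$

where the inequality follows by taking $\sin\phi=A/\beta$. This factor exceeds $4.6$ at $A=0.8\beta$ and diverges as $A\to\beta$. At finite depth, Bright SW can thus persist far into the region where (1) fails.

## IV. SUMMARY AND CONCLUSIONS

For the inhomogeneous NLSE with an asymmetric nonlocal response, the first-order Melnikov criterion has been replaced by an exact threshold between Bright and Kink SW. The threshold law holds for every periodic lattice and every $\beta$ in the semi-infinite gap, throughout the focusing range. It holds for all $\gamma$ when $3q_2\le5q_1$, and also when $q>0$ and the lattice force is small. In every lattice, Bright SW in this gap disappear once $\gamma^2(\beta-\beta_0)\ge1$.

Several questions remain open. We have not decided the single value $\gamma=\gamma_*$, nor the interval $\gamma_F\le\gamma<(\beta-\beta_0)^{-1/2}$ for general deep lattices. The kink backgrounds are shown to be bounded above and away from zero, but not to be periodic. Stability under propagation in $z$ has not been addressed.
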